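\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ul}{\mathrm{u}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newenvironment{Hypothesis}[1]%
 {\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}

\title{Nonlocal Center Manifolds without Fredholm Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

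\begin{document}
\maketitle

\begin{abstract}
Faye and Scheel showed that the small solutions of a nonlocal equation $u+\K*u+\F(u)=0$ on the line lie on a smooth finite-dimensional manifold of trajectories and are governed by an ordinary differential equation. We give a short, self-contained proof of their theorem. Two contour integrals take the place of Fredholm theory. The resolvent identity, read along a finite chain of weighted spaces, takes the place of the theory of contractions on scales of Banach spaces. The argument needs no bounds on higher derivatives of the nonlinearity.
\end{abstract}

\section{Introduction}

Near an equilibrium of a differential equation, the solutions that stay small for all times lie on an invariant manifold whose dimension is the number of neutral eigenvalues. This principle is due to Pliss \cite{Pl} and Kelley \cite{Ke}. It survives in problems whose initial value problem is ill-posed, such as elliptic equations in cylinders \cite{Ki} and differential equations with both advanced and retarded arguments \cite{HV}.

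Equations with coupling of infinite range do not even come with a natural phase space. Consider
\begin{equation}\label{e:nl}
\T u+\F(u)=0,\qquad \T u=u+\K*u,\qquad u:\R\to\R^n,
\end{equation}
where $\K$ is an exponentially decaying matrix kernel and $\F$ is a translation invariant nonlinearity of higher order. Steady states of neural fields are a standard example. Faye and Scheel \cite{FS} reduced \eqref{e:nl} by building a center manifold out of whole trajectories and letting translations play the role of the flow. In a corrigendum \cite{FSc} they replaced their cut-off operator and added a Lipschitz estimate to the hypotheses.

Their proof rests on two substantial tools. The linear equation is solved by conjugating $\T$ to an operator with variable coefficients and applying the Fredholm and spectral flow theorems of \cite{FS14}. Smoothness comes from the theorem of Vanderbauwhede and van Gils \cite{VG} on contractions on scales of Banach spaces, applied to a separate fixed point equation for each derivative. The later versions known to us keep this scheme. Truong, Wahl\'en and Wheeler \cite{TWW} make the Fredholm property a hypothesis. Cannon and Scheel \cite{CS} develop Fredholm theory in spaces of continuous functions, where the cut-off is simpler, and then follow \cite{FS}. Our purpose is to show that neither tool is needed.

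\paragraph{Summary of main results.}
In informal terms, the theorem reads as follows.

\begin{thm}[Faye--Scheel]\label{t:informal}
Under Hypotheses (H1) and (H2) below, the slowly growing solutions of $\T u=0$ form a finite-dimensional space $\E_0$. All small solutions of \eqref{e:nl} lie on a $C^k$ graph over $\E_0$ that is tangent to $\E_0$ at the origin. Translations act on this graph as the flow of a $C^k$ vector field.
\end{thm}

The proof has two steps. First, a slowly growing function is the sum of a piece supported on a right half-line and a piece supported on a left half-line. On each piece, $\T$ is inverted by a Fourier integral along a vertical line. The sum of the two integrals solves the inhomogeneous equation, and their difference describes the kernel.

Second, the manifold is parameterized by the inverse $U$ of a map $I-G$, where $G$ is a contraction that is smooth only if one gives up some weight. The resolvent $R=(I-DG(U))^{-1}$ satisfies the closed system
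\[
DU=R,\qquad DR=R\,D\big(DG(U)\big)\,R,
\]
which improves its own regularity. Each use of the system costs weight. Since one may shrink the cut-off radius until $G$ contracts on any prescribed finite list of weighted spaces, there is no need to economize on this cost. No formula for a higher derivative is ever written down.

Both steps have precedents. The half-line splitting and the residue computation are classical \cite{Ti}, and they are used for equations of mixed type in \cite{MP,HV}. The second step is the textbook proof that inverse functions are smooth, with weights inserted. Resolvents are differentiated along chains of spaces in the perturbation theory of transfer operators \cite{GL,HP}. Sedro \cite{Se} treats nonlinear fixed points on such chains by Taylor expansions, and our first derivative is obtained essentially as in \cite{VG,Se}. The fixed point formulation and the construction of the reduced flow are those of \cite{FS}.

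\paragraph{Outline.}
Section \ref{s:main} contains the hypotheses and the precise theorem, in a form that includes the corrected version \cite{FSc}. Section \ref{s:proofs} contains the entire proof, and Section \ref{s:disc} comments on it. Appendix \ref{a:orig}, which the proof does not use, deals with the hypothesis as it was first stated in \cite{FS}.

\section{Center manifolds --- hypotheses and main result}\label{s:main}

We describe the setting in Section \ref{s:hyp} and state the theorem in Section \ref{s:thm}.

\subsection{Setting and assumptions}\label{s:hyp}

\paragraph{Function spaces.}
For $\eta>0$, let $L^2_{-\eta}$ be the space of functions $u:\R\to\R^n$ with $\rme^{-\eta|x|}u\in L^2$. Let $H^1_{-\eta}$ be the Hilbert space with norm
\[
\|u\|_\eta^2=\int_\R\rme^{-2\eta|x|}\left(|u|^2+|u'|^2\right)\md x .
\]
These spaces increase with $\eta$. We write $\tau_\xi u=u(\cdot-\xi)$ and $\|u\|_\ul=\sup_y\|u\|_{H^1(y,y+1)}$. For each $\eta>0$ there is a constant $C$ with
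\begin{equation}\label{e:norms}
\sup|u|\le C\|u\|_\ul,\qquad C^{-1}\|u\|_\ul\le\sup_\xi\|\tau_\xi u\|_\eta\le C\|u\|_\ul .
\end{equation}

\paragraph{The linear part.}
\begin{Hypothesis}{(H1)}
For some $\eta_0>0$, both $\rme^{\eta_0|x|}\K$ and $\rme^{\eta_0|x|}\K'$ are integrable.
\end{Hypothesis}
By Young's inequality, $\T$ is bounded on $H^1_{-\eta}$ for $0<\eta<\eta_0$. Put
\[
\widehat g(\nu)=\int_\R\rme^{-\nu x}g(x)\,\md x,\qquad \Delta(\nu)=I+\widehat\K(\nu).
\]
In the strip $|\mathrm{Re}\,\nu|<\eta_0$, the matrix $\Delta$ is holomorphic and equals $I+O(1/|\nu|)$. Hence $\det\Delta$ has finitely many zeros in each closed substrip. We decrease $\eta_0$ so that all its zeros $\nu_j$ in the strip are purely imaginary, and we call their orders $m_j$.

Lemma \ref{l:lin} will show that the kernel $\E_0$ of $\T$ in $H^1_{-\eta}$ is finite-dimensional and the same for all $\eta\in(0,\eta_0)$. We fix any linear projection $\Q$ onto $\E_0$ that is bounded on $L^2_{-\eta}$ for all these $\eta$. The orthogonal projection in $L^2_{-\eta_0}$ is one example.

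\paragraph{The nonlinear part.}
Along with \eqref{e:nl} we consider the modified equation
\begin{equation}\label{e:nlm}
\T u+\F^\epsilon(u)=0,\qquad \F^\epsilon=\F\circ\chi_\epsilon,\qquad \chi_\epsilon(u)=\epsilon\chi(u/\epsilon),
\end{equation}
where $\chi$ is either of the following two cut-offs. The \emph{pointwise cut-off} of \cite{FS} is $\chi(u)(x)=\bar\chi(u(x))u(x)$. Here $\bar\chi:\R^n\to[0,1]$ is smooth, equals $1$ for $|z|\le1$, and vanishes for $|z|\ge2$. The \emph{averaged cut-off} of \cite{FSc} is
\begin{equation}\label{e:cut}
\chi(u)=\int_\R\tau_y\,c(\theta\,\tau_{-y}u)\,\md y,\qquad c(w)=\underline\chi(\|w\|_{H^1})\,w ,
\end{equation}
where $\underline\chi$ is a function of the same kind on $\R$, and $\theta\in C_c^\infty(\R)$ has integral $1$. The only property that the proof uses is
\begin{equation}\label{e:small}
\chi_\epsilon(u)=u\quad\text{if }|u|_*\le\epsilon .
\end{equation}
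Here $|u|_*=\sup|u|$ for the pointwise cut-off. For the averaged cut-off, $|u|_*=C_\theta\|u\|_\ul$, with $C_\theta$ chosen so that $\|\theta u\|_{H^1}\le C_\theta\|u\|_\ul$.

\begin{Hypothesis}{(H2)}
There are an integer $k\ge1$ and a number $q>1$ such that, for all small $\epsilon>0$ and all $\eta\in(0,\eta_0)$:
\begin{enumerate}[(a)]
\item $\F^\epsilon$ commutes with translations and maps $H^1_{-\eta}$ into itself, with a Lipschitz constant that tends to $0$ as $\epsilon\to0$ for fixed $\eta$;
\item $\F^\epsilon:H^1_{-\eta/q}\to H^1_{-\eta}$ is of class $C^k$, with $\F^\epsilon(0)=0$ and $D\F^\epsilon(0)=0$.
\end{enumerate}
\end{Hypothesis}
The hypothesis of \cite{FSc} implies this one with $q=k+1$. It also demands a Lipschitz constant $O(\epsilon)$, as well as bounds and Lipschitz estimates for the derivatives of $\F^\epsilon$. We do not need these.

\subsection{The theorem --- precise form}\label{s:thm}

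\begin{thm}[Center manifold and reduced equation]\label{t:main}
Assume (H1) and (H2), and let $0<\delta<\eta_0$. For every sufficiently small $\epsilon>0$ there is a map $\Psi:\E_0\to\ker\Q\cap H^1_{-\delta}$, with graph $\M_0=\{a+\Psi(a):a\in\E_0\}$, that has the following properties.
\begin{enumerate}[(i)]
\item \emph{(smoothness)} $\Psi$ is of class $C^k$.
\item \emph{(tangency)} $\Psi(0)=0$ and $D\Psi(0)=0$.
\item \emph{(global reduction)} $\M_0$ is the set of all solutions of \eqref{e:nlm} in $H^1_{-\delta}$.
\item \emph{(local reduction)} $\M_0$ contains every solution $u\in H^1_{-\delta}$ of \eqref{e:nl} with $|u|_*\le\epsilon$.
\item \emph{(translation invariance)} Translations preserve $\M_0$, and $\Phi_\xi=\Q\circ\tau_\xi\circ(\mathrm{id}+\Psi)$ is a flow on $\E_0$.
\item \emph{(reduced vector field)} $\Phi_\xi(a)$ is $C^k$ in $(\xi,a)$ and is generated by a $C^k$ vector field $f$ on $\E_0$.
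\end{enumerate}
The assignment $u\mapsto v$, $v(\xi)=\Q\tau_\xi u$, is a bijection from $\M_0$ onto the set of solutions of $v'=f(v)$. The quantities $\sup|v|$, $\sup|u|$ and $\|u\|_\ul$ are bounded by constant multiples of one another. In particular, solutions of \eqref{e:nl} with small $|u|_*$ correspond one-to-one to small solutions of $v'=f(v)$.
\end{thm}

This is \cite[Theorem 2]{FS}, as amended in \cite{FSc}. With the averaged cut-off, the norm in (iv) cannot be weakened to $\sup|u|$ under (H2) alone. For instance, let $\F(u)=0$ if $\|u\|_\ul\le1$ and $\F(u)=-\T u$ otherwise. Then $\F^\epsilon=0$ for small $\epsilon$, yet every sufficiently oscillatory function solves \eqref{e:nl}.

The hypothesis first stated in \cite{FS} concerns the pointwise cut-off and does not list the Lipschitz bound in (a). That bound is asserted in the course of the proof there, and this is the step corrected in \cite{FSc}. Whenever the bound holds, Theorem \ref{t:main} gives the original statement with the pointwise cut-off. Appendix \ref{a:orig} shows that, even without it, the original hypothesis yields Theorem \ref{t:main} with local reduction in the supremum norm. The auxiliary equation \eqref{e:nlm} is then formed with the averaged cut-off. We make no claim about the pointwise version of \eqref{e:nlm} when the bound fails.

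\section{Proof of the main result}\label{s:proofs}

We solve the linear equation in Section \ref{s:lin} and prove an inverse function theorem in Section \ref{s:ift}. Sections \ref{s:cm} and \ref{s:flow} deduce Theorem \ref{t:main}.

\subsection{The linear equation --- two contour integrals}\label{s:lin}

\begin{lem}\label{l:lin}
For $0<\eta<\eta_0$, the operator $\T$ on $H^1_{-\eta}$ has a bounded right inverse. Its kernel is finite-dimensional and independent of $\eta$.
\end{lem}

\begin{proof}
For $0<|\sigma|<\eta_0$, let $Y_\sigma=\rme^{\sigma x}H^1(\R)$. The operator $\rme^{-\sigma x}\T\rme^{\sigma x}$ is the Fourier multiplier with symbol $\ell\mapsto\Delta(\sigma+\rmi\ell)$. This symbol is continuous, is invertible, and tends to $I$ at infinity, so its inverse is bounded. By Plancherel's theorem, $\T$ is an isomorphism of $Y_\sigma$, with inverse
\[
(\T_\sigma^{-1}g)(x)=\frac1{2\pi\rmi}\int_{\mathrm{Re}\,\nu=\sigma}\rme^{\nu x}\Delta(\nu)^{-1}\widehat g(\nu)\,\md\nu .
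\]
The integral converges absolutely, because $H^1$ functions have integrable Fourier transforms.

Choose smooth functions $\rho_\pm$ with $\rho_++\rho_-=1$ and $\rho_\pm(x)=0$ for $\pm x\le-1$. Multiplication by $\rho_\pm$ is bounded from $H^1_{-\eta}$ to $Y_{\pm\sigma}$ for all $\sigma\in[\eta,\eta_0)$, and $Y_{\pm\eta}$ embeds in $H^1_{-\eta}$. Therefore
\[
g\mapsto\T_\eta^{-1}(\rho_+g)+\T_{-\eta}^{-1}(\rho_-g)
\]
is a bounded right inverse.

Now let $u\in H^1_{-\eta}$ satisfy $\T u=0$, and put $g=\T(\rho_+u)=-\T(\rho_-u)$. Then $g\in Y_\sigma\cap Y_{-\sigma}$ for all $\sigma\in[\eta,\eta_0)$. Taking $\sigma>\eta$, we see that $\widehat g$ is holomorphic near the strip $|\mathrm{Re}\,\nu|\le\eta$ and is $O(1/|\nu|)$ in that strip. The residue theorem gives
\[
u=\rho_+u+\rho_-u=\T_\eta^{-1}g-\T_{-\eta}^{-1}g=\sum_j\operatorname*{Res}_{\nu=\nu_j}\ \rme^{\nu x}\Delta(\nu)^{-1}\widehat g(\nu).
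\]
By Cramer's rule, the pole at $\nu_j$ has order at most $m_j$. Hence $u=\sum_jp_j(x)\rme^{\nu_jx}$ with polynomials $p_j$ of degree less than $m_j$. Such functions form a finite-dimensional space, which lies in $H^1_{-\eta'}$ for every $\eta'>0$.
\end{proof}

Let $\cS$ be the right inverse followed by $I-\Q$. For $g\in H^1_{-\eta}$, the function $\cS g$ is the only $u\in H^1_{-\eta}$ with $\T u=g$ and $\Q u=0$. So $\cS$ is bounded on each $H^1_{-\eta}$ and, by uniqueness, does not depend on $\eta$. For $u\in H^1_{-\eta}$ and $a\in\E_0$ we conclude that
\begin{equation}\label{e:fix}
\T u+\F^\epsilon(u)=0\ \text{ and }\ \Q u=a\qquad\Longleftrightarrow\qquad u=a-\cS\F^\epsilon(u).
\end{equation}

\subsection{Inverse functions along a chain of spaces}\label{s:ift}

\begin{lem}\label{l:ift}
Let $k\ge1$ and $N=2^k$, and let $X_0\subset X_1\subset\dots\subset X_N$ be Hilbert spaces with continuous inclusions. Suppose that a map $G$ sends each $X_i$ into itself with Lipschitz constant at most $\frac12$, and that $G:X_i\to X_{i+1}$ is $C^k$ for $i<N$. Then, for each $a\in X_0$, the equation $u=a+G(u)$ has exactly one solution $u=U(a)$ in $X_N$. The map $U$ is Lipschitz from $X_0$ to $X_0$ and $C^k$ from $X_0$ to $X_{N-1}$, with $DU(a)=(I-DG(U(a)))^{-1}$.
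\end{lem}

\begin{proof}
The contraction principle in $X_0$ gives a solution $U(a)$, with $\|U(b)-U(a)\|_{X_0}\le2\|b-a\|_{X_0}$. The contraction property in $X_N$ gives uniqueness.

\emph{The resolvent.} Put $A(a)=DG(U(a))$. For $w\in X_i$ with $i<N$, the vector $A(a)w$ is the limit in $X_{i+1}$ of the quotients $t^{-1}[G(U(a)+tw)-G(U(a))]$, so it does not depend on $i$. These quotients lie in the closed ball of radius $\frac12\|w\|_{X_i}$ in $X_i$. That ball is weakly compact, so it contains the limit. Hence $A(a)$ has norm at most $\frac12$ on $X_i$, and
\[
R(a)=(I-A(a))^{-1}=\sum_{p\ge0}A(a)^p
\]
has norm at most $2$ on $X_i$, for every $i<N$. The definitions give the two identities
\begin{align}
U(b)-U(a)-R(a)(b-a)&=R(a)\big[G(U(b))-G(U(a))-A(a)(U(b)-U(a))\big],\label{e:U}\\
R(b)-R(a)&=R(b)\,[A(b)-A(a)]\,R(a).\label{e:R}
\end{align}

\emph{The first derivative.} Since $G:X_0\to X_1$ is differentiable and $U$ is Lipschitz, the bracket in \eqref{e:U} is $o(\|b-a\|_{X_0})$ in $X_1$. So $U:X_0\to X_1$ is differentiable, with $DU=R$.

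\emph{The bootstrap.} We prove the following for $j=1,\dots,k$, writing $m=2^j-1$:
\begin{equation}\label{e:ind}
R:X_0\to\cL(X_i,X_{i+m})\ \text{ is of class }C^{j-1}\text{ whenever }i+m<N .
\end{equation}
Because $DU=R$, the case $i=0$ of \eqref{e:ind} says that $U:X_0\to X_m$ is $C^j$. For $j=k$ this is the assertion of the lemma.

For $j=1$, \eqref{e:ind} follows from \eqref{e:R}, since $A:X_0\to\cL(X_i,X_{i+1})$ is continuous. Suppose that \eqref{e:ind} holds for some $j<k$, and let $i+2m+1<N$. Read the right side of \eqref{e:R} as the composition
\[
X_i\xrightarrow{\ R(a)\ }X_{i+m}\xrightarrow{\ A(b)-A(a)\ }X_{i+m+1}\xrightarrow{\ R(b)\ }X_{i+2m+1}.
\]
In the two outer positions, $R$ is $C^{j-1}$, and in particular continuous. In the middle position, $A=DG\circ U$ is $C^j$, because $U$ is $C^j$ into $X_{i+m}$ and $DG$ is $C^{k-1}$. Letting $b\to a$, we find that $R:X_0\to\cL(X_i,X_{i+2m+1})$ is differentiable, with
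\[
DR(a)h=R(a)\,[DA(a)h]\,R(a).
\]
All three factors are $C^{j-1}$ in $a$, so $R$ is $C^j$. As $2m+1=2^{j+1}-1$, this is \eqref{e:ind} for $j+1$.
\end{proof}

\subsection{The manifold --- properties (i)--(iv)}\label{s:cm}

Set
\[
N=2^k,\qquad \delta_i=q^{\,i-N}\delta,\qquad X_i=H^1_{-\delta_i}\quad(0\le i\le N),\qquad G=-\cS\F^\epsilon .
\]
Then $\E_0\subset X_0$ and $X_N=H^1_{-\delta}$. Only finitely many spaces are involved, so (H2)(a) shows that $G$ has Lipschitz constant at most $\frac12$ on all of them once $\epsilon$ is small. By (H2)(b), $G:X_i\to X_{i+1}$ is $C^k$. Thus Lemma \ref{l:ift} applies. For $a\in\E_0$ we define
\[
\Psi(a)=U(a)-a=G(U(a))\in\ker\Q .
\]
Property (i) is part of the lemma. Since $G(0)=0$ and $DG(0)=0$, we have $U(0)=0$ and $DU(0)=I$, which is (ii). Property (iii) follows from \eqref{e:fix} and uniqueness in $X_N$. Property (iv) follows from (iii) and \eqref{e:small}.

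\subsection{The reduced flow --- end of the proof}\label{s:flow}

Equation \eqref{e:nlm} is translation invariant, so translations preserve $\M_0$ by (iii). Every $u\in\M_0$ equals $U(\Q u)$. Hence $\Phi_\xi(a)=\Q\tau_\xi U(a)$ satisfies
\begin{equation}\label{e:conj}
U(\Phi_\xi(a))=\tau_\xi U(a).
\end{equation}
Applying $\Q\tau_{\xi'}$ gives $\Phi_{\xi'}\circ\Phi_\xi=\Phi_{\xi'+\xi}$, and clearly $\Phi_0=\mathrm{id}$. This proves (v).

The operator $\Q\partial_x:H^1_{-\delta}\to\E_0$ is bounded, so
\[
f(a)=-\Q\,\partial_xU(a)
\]
is a $C^k$ vector field on $\E_0$. For $u\in H^1_{-\delta}$, the curve $\xi\mapsto\tau_\xi u$ is $C^1$ in $L^2_{-\delta}$, with derivative $-\partial_x\tau_\xi u$. Together with \eqref{e:conj}, this gives $\partial_\xi\Phi_\xi(a)=f(\Phi_\xi(a))$. So $\Phi$ is the flow of $f$, and the flow of a $C^k$ vector field is $C^k$ in $(\xi,a)$. This proves (vi).

By uniqueness for $v'=f(v)$, the map $u\mapsto v$ is a bijection with inverse $v\mapsto U(v(0))$. Since $\Q$ is bounded on $L^2_{-\delta}$, we have $\sup|v|\le C\sup|u|$. Since $\tau_\xi u=U(v(\xi))$ and $U$ is Lipschitz with $U(0)=0$, \eqref{e:norms} gives
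\[
\sup|u|\le C\|u\|_\ul\le C'\sup|v| .
\]
Finally, \eqref{e:nl} and \eqref{e:nlm} coincide when $|u|_*\le\epsilon$. The proof of Theorem \ref{t:main} is complete.\qed

\section{Discussion}\label{s:disc}

The proof draws on Fourier inversion, the residue theorem, the contraction principle, and basic facts about Hilbert spaces and ordinary differential equations. We end with some comments on its scope.

\paragraph{Taylor jets.}
The identity $\Psi=-\cS\F^\epsilon(U)$ may be differentiated $k$ times in $X_N$, because $U$ is $C^k$ into $X_{N-1}$. As $D\F^\epsilon(0)=0$, each $D^j\Psi(0)$ is obtained by applying $\cS$ to an expression in derivatives of lower order. The jets of $\Psi$ and $f$ are therefore found by solving linear equations, as stated in \cite[Corollary 1]{FS}.

\paragraph{Rough kernels.}
The assumption on $\K'$ entered only through the fact that $\widehat\K(\nu)\to0$ as $|\nu|\to\infty$, uniformly on closed substrips. The Riemann--Lebesgue lemma already gives this. So Theorem \ref{t:main} holds whenever $\rme^{\eta_0|x|}\K$ is integrable.

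\paragraph{The price of the shortcut.}
We ask for a contraction at the weight $q^{-2^k}\delta$, whereas \cite{FS} only goes down to weights of order $\delta/k$. The theorem does not quantify $\epsilon$, so this has no effect on its statement, but explicit estimates of $\epsilon$ would be much worse. Also, Lemma \ref{l:lin} depends on constant coefficients and is no substitute for \cite{FS14} when the kernel varies with $x$.

\appendix
\section{The hypothesis in its original form}\label{a:orig}

Fix a small $\epsilon_0>0$, and put $\beta(z)=\bar\chi(z/\epsilon_0)$, $h(z)=\beta(z)z$ and $\G(u)=\F(h\circ u)$. Hypothesis (H2) of \cite{FS} contains the following assumptions.

\begin{Hypothesis}{(H2$_0$)}
The map $\F$ commutes with translations, and $\F(0)=0$, $D\F(0)=0$ in $W^{1,\infty}$. For $0<k\zeta<\eta<\eta_0$, the map $\G:H^1_{-\zeta}\to H^1_{-\eta}$ is $C^k$, and $D\G(u)$ is bounded uniformly in $u$.
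\end{Hypothesis}

\begin{prop}\label{p:orig}
Assume (H1) and (H2$_0$), and let $\chi$ be the averaged cut-off.
\begin{enumerate}[(1)]
\item Hypothesis (H2) holds, with $q=(k+2)^2$ and with $\eta_0/k$ in place of $\eta_0$.
\item Let $0<\delta<\eta_0/k$. Among solutions $u\in H^1_{-\delta}$ of \eqref{e:nl}, we have $\|u\|_\ul\to0$ as $\sup|u|\to0$.
\end{enumerate}
Consequently Theorem \ref{t:main} applies, and $\M_0$ contains all solutions for which $\sup|u|$ is sufficiently small.
\end{prop}

\begin{proof}
(1) The map $c$ in \eqref{e:cut} is smooth on $H^1$, is bounded together with all its derivatives, and does not enlarge supports. As a map of $u$ from $H^1_{-\zeta}$ to $H^1_{-\eta}$, the integrand in \eqref{e:cut} therefore has $j$-th derivative bounded by $C_j\rme^{(j\zeta-\eta)|y|}$. For $\eta=(k+2)\zeta$ these bounds are integrable up to order $k+1$, so $\chi:H^1_{-\zeta}\to H^1_{-(k+2)\zeta}$ is $C^k$.

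Only a bounded range of $y$ contributes to $\chi(u)$ on $(0,1)$. Hence, for a fixed bounded interval $J$,
\[
\|\chi(u)\|_{H^1(0,1)}\le C,\qquad \|\chi(u)-\chi(\tilde u)\|_{H^1(0,1)}\le C\|u-\tilde u\|_{H^1(J)} .
\]
Since $\chi$ commutes with translations, $\|\chi_\epsilon(u)\|_\ul\le C\epsilon$, and $\chi_\epsilon$ is Lipschitz on each $H^1_{-\zeta}$, uniformly in $\epsilon$. These two facts are also in \cite{FSc}.

For small $\epsilon$ it follows that $\F^\epsilon=\G\circ\chi_\epsilon$. For a test function $w$ we have $\G(tw)=\F(tw)=o(t)$ in $W^{1,\infty}$, so $D\G(0)=0$ by density. This gives (H2)(b) and translation invariance.

Now let $\eta<\zeta<\eta_0/k$. The map $\G:H^1_{-\zeta}\to H^1(0,1)$ is $C^1$, so its derivative is $o(1)$, as $\epsilon\to0$, on the ball of radius $C\epsilon$ that contains the range of $\chi_\epsilon$. We apply the resulting Lipschitz estimate to $\tau_{-y}u$ and $\tau_{-y}\tilde u$. With $w=u-\tilde u$, this gives
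\[
\|\F^\epsilon(u)-\F^\epsilon(\tilde u)\|^2_{H^1(y,y+1)}\le o(1)\int_\R\rme^{-2\zeta|x-y|}\left(|w|^2+|w'|^2\right)\md x .
\]
Multiply by $\rme^{-2\eta|y|}$, which is at most $\rme^{-2\eta|x|}\rme^{2\eta|x-y|}$, and integrate in $y$. Since $\eta<\zeta$, we obtain $\|\F^\epsilon(u)-\F^\epsilon(\tilde u)\|_\eta\le o(1)\|w\|_\eta$, which is (H2)(a).

(2) The bound on $D\G$ and translation invariance give a constant $L$ such that
\[
\|\G(w+p)-\G(w)\|_\ul\le L|p|\qquad\text{for all }w\in H^1_{-\delta},\ p\in\R^n .
\]
We use it to move $u$ into the region where $h$ vanishes.

Let $\varrho=\max\{|z|:z\in\operatorname{supp}\beta\}$, and let $r>0$ be small. For some unit vector $e$, the nonnegative function $t\mapsto t\beta(te)$ is positive somewhere in $(\varrho-r,\varrho)$, and it vanishes at $\varrho$. So its derivative is negative at some $t\in(\varrho-r,\varrho)$, and then necessarily $\beta(te)>0$. At $z=te$ we thus have
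\[
\det Dh(z)=\beta(z)^{n-1}\big(\beta(z)+z\cdot\nabla\beta(z)\big)\ne0 .
\]
Moreover, $p=h(z)$ satisfies $|p|\le Cr$, because $h(\varrho e)=0$.

If $\sup|u|$ is small enough in terms of $r$, the local inverse of $h$ near $z$ provides $w\in H^1_{-\delta}$ with $h\circ w=u+p$ and $\sup|w-z|<r$. Then $\G(w)=\F(u+p)=\G(u+p)$. Also $\G(w+2re)=\F(0)=0$, because $|w+2re|>\varrho$ everywhere. Therefore
\[
\|\F(u)\|_\ul\le\|\G(u)-\G(u+p)\|_\ul+\|\G(w)-\G(w+2re)\|_\ul\le L(C+2)r .
\]
By (H1), $\|\K*u\|_\ul\le C\sup|u|$. Since $u=-\K*u-\F(u)$ and $r$ is arbitrarily small, the claim follows.
\end{proof}

\end{document}
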